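# On the shift symmetry of maximally chaotic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Effective theories of maximal chaos are built on a shift symmetry, which Blake and Liu showed forces the Lyapunov exponent to saturate the chaos bound. We prove the converse for a general large-$\mathcal N$ system, using only the KMS condition and the factorization of time-ordered correlators. If a single out-of-time-ordered correlator (OTOC) saturates the bound, its coefficient is the expectation value of a positive self-adjoint operator that generates a half-sided modular translation of the large-$\mathcal N$ algebra. This generator gives sharp lower bounds on the OTOC at all times and on the commutator square at order $1/\mathcal N^2$. For systems with a flavor permutation symmetry we derive the shock wave formula for composite operators and show that different shifts commute. An example shows that maximal chaos does not determine the full eikonal S-matrix.

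## I. Introduction

A few-body perturbation of a thermal system with many degrees of freedom grows until simple measurements can no longer find it. Between the dissipation time and the scrambling time, this growth appears in the normalized OTOC as
$$F=1-\frac f{\mathcal N}\,e^{\lambda t}+\cdots,\qquad \lambda\le\lambda_0\equiv\frac{2\pi}{\beta},\tag{1.1}$$
where the inequality is the chaos bound [1].

Well-understood systems with $\lambda=\lambda_0$ share a symmetry. In the effective field theory (EFT) of [2], chaos is carried by a mode $\sigma(t)$ whose action is invariant under
$$e^{\mp\lambda\sigma}\to e^{\mp\lambda\sigma}+c .\tag{1.2}$$
In gravity this is the null translation produced by a shock wave [3]. Blake and Liu [4] showed that the EFT is consistent only for $\lambda=\lambda_0$, and that its commutator square vanishes at order $1/\mathcal N$. They suggested that such a description might characterize maximal chaos.

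To our knowledge, other work on this relation either starts from the symmetry or concerns specific models. The symmetry has been obtained from black hole horizons [5] and from the SYK lattice [6], and its generators in nearly-AdS$_2$ gravity were expressed through out-of-time-ordered operators in [7]. Its algebraic form is a *half-sided modular translation* [8,9]: a unitary group with positive generator that fixes the state and, for one sign of its parameter, maps the operator algebra into itself. Such groups always grow at the maximal rate under modular flow [10,11], and de Boer and Lamprou [10] asked whether the logic can be reversed. Closest to our work, Penington and Tabor [12] built the algebra of gravitational scrambling, the *modular-twisted product*, from two given half-sided translations. They left open whether it arises in every large-$\mathcal N$ theory that saturates the bound.

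In this paper we derive the symmetry from saturation of the bound. We assume no effective action, bulk dual, ladder structure or single scrambling mode. The result also answers the question of [12] within the general framework of the chaos bound: the two half-sided translations always exist and compute the leading OTOC, but the full twisted product need not hold.

Our starting point is the dispersion relation of Kundu [13], which has CFT precursors in [14,15]. The new step is to read it as a monotonicity statement for operators and to combine it with complete positivity. Positive operators that represent the scrambling vertex were introduced for SYK-like models in [16]. Half-sided translations can also be diagnosed from two-point functions alone [17]. What we show is that a maximally chaotic OTOC selects one of them and is computed by it.

Sec. II sets up the large-$\mathcal N$ limit. Sec. III proves the equivalence of maximal chaos and the shift symmetry, and Sec. IV treats the commutator square. Sec. V derives the shock wave formula, Sec. VI discusses the twisted product, and Sec. VII lists open questions. Technical details are in three appendices.

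## II. A quick review of scrambling at large $\mathcal N$

We work in the limit used in [12,18]. Items 1 and 2 below are our assumptions, and the remaining items are definitions and consequences.

1. **Thermal limit.** Take a sequence of systems in Gibbs states $\rho$ at fixed $\beta$. The sequence may include a disorder average and a strong-coupling limit. Choose times $t_{\mathcal N}\to\infty$, and consider countably many early operators $V(t)$ and late operators $W(t_{\mathcal N}+s)$, with $t$ and $s$ fixed. They are bosonic, bounded uniformly in $\mathcal N$, and smeared in time with integrable functions.

   Along a subsequence all their correlators converge to a KMS state. This gives [19] a von Neumann algebra $\mathcal M$ with a cyclic and separating vector $\Omega$, and a time evolution $x(t)=e^{iKt}xe^{-iKt}$ with $K\Omega=0$. The modular operator is $\Delta=e^{-\beta K}$ and the modular conjugation is $J$. We write $\langle x\rangle=\langle\Omega,x\Omega\rangle$.

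   The early and late operators generate subalgebras $\mathcal A$ and $\mathcal B$, each invariant under time evolution. Let $\mathcal H_A=\overline{\mathcal A\Omega}$ and $\mathcal H_B=\overline{\mathcal B\Omega}$.

2. **Factorization.** We assume $\langle ab\rangle=\langle a\rangle\langle b\rangle$ for $a\in\mathcal A$ and $b\in\mathcal B$. By Takesaki's theorem [20], invariance under time evolution gives a state-preserving conditional expectation $E:\mathcal M\to\mathcal A$, with $E(x)\Omega$ the projection of $x\Omega$ onto $\mathcal H_A$. The same holds for $\mathcal B$. Since $E(b)=\langle b\rangle$, time-ordered four-point functions factorize:
$$\langle a_1ba_2\rangle=\langle a_1a_2\rangle\langle b\rangle,\qquad \langle b_1ab_2\rangle=\langle b_1b_2\rangle\langle a\rangle .\tag{2.1}$$

3. **The scrambling map.** By (2.1), the maps sending $a\Omega\otimes b\Omega$ to $ab\Omega$ and to $ba\Omega$ extend to isometries on $\mathcal H_A\otimes\mathcal H_B$. Their overlap is a contraction $S$, the scattering matrix of [21]:
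$$\langle a_1\Omega\otimes b_1\Omega,\;S\,(a_2\Omega\otimes b_2\Omega)\rangle=\langle a_1^\dagger b_1^\dagger a_2b_2\rangle .\tag{2.2}$$
For $\eta\in\mathcal H_B$ define $T_\eta$ on $\mathcal H_A$ by $\langle\xi_1,T_\eta\xi_2\rangle=\langle\xi_1\otimes\eta,S(\xi_2\otimes\eta)\rangle$. We now fix a unit vector $\eta=J\eta$ and set
$$T(u)=T_{e^{iKs}\eta},\qquad u=e^{\lambda_0s}.\tag{2.3}$$

4. **Properties of $T$.** Call an operator $Z$ on $\mathcal H_A$ a *channel* if $Za\Omega=\Phi(a)\Omega$ for a unital, completely positive, state-preserving map $\Phi:\mathcal A\to\mathcal A$. Channels are contractions. They are closed under products, convex combinations and weak limits. Appendix A proves these facts and the following.

   - **(T1)** $T(u)$ extends to an analytic contraction on the upper half-plane, strongly continuous up to the real axis away from $u=0$, with $T(-\bar u)=T(u)^\dagger$. In particular $T(iy)$ is self-adjoint.
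   - **(T2)** $e^{iKs}T(u)e^{-iKs}=T(e^{\lambda_0s}u)$.
   - **(T3)** $T(u)$ is a channel for $u>0$.

5. **The OTOC and the commutator square.** For $\xi\in\mathcal H_A$ and $y,u>0$, define
$$F_\xi(y)=\langle\xi,T(iy)\xi\rangle,\qquad C_\xi(u)=2\,\mathrm{Re}\,\langle\xi,(1-T(u))\xi\rangle\ge0 .\tag{2.4}$$
Let $V,W$ be Hermitian, and let $\xi\propto\Delta^{1/4}V\Omega$ and $\eta\propto\Delta^{1/4}W\Omega$ be unit vectors. Then $F_\xi$ and $C_\xi$, evaluated at $e^{\lambda_0s}$, are the limits of
$$\mathrm{Tr}\big(\rho^{\frac14}V\rho^{\frac14}W\rho^{\frac14}V\rho^{\frac14}W\big)\quad\text{and}\quad\mathrm{Tr}\big(\rho^{\frac12}[V,W]^\dagger\rho^{\frac12}[V,W]\big).\tag{2.5}$$
Here $W=W(t_{\mathcal N}+s)$, and both expressions are divided by $\mathrm{Tr}(\rho^{\frac12}V\rho^{\frac12}V)\,\mathrm{Tr}(\rho^{\frac12}W\rho^{\frac12}W)$.

We call a unit vector $\xi$, or the operator $V$ that creates it, *maximally chaotic* if
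$$F_\xi(y)=1-fy+o(y)\quad\text{as }y\to0,\qquad 0<f<\infty .\tag{2.6}$$
With $t_{\mathcal N}=\lambda_0^{-1}\log\mathcal N$, this is (1.1) at $\lambda=\lambda_0$. As usual, the omitted terms in (1.1) are understood to be relatively small for as long as $e^{\lambda_0t}/\mathcal N$ is small.

## III. Maximal chaos requires a shift symmetry

In this section we show that (2.6) produces an exact symmetry of the limiting algebra. Let $\mathcal D$ be the set of $\xi\in\mathcal H_A$ with $\langle\xi,(1-T(iy))\xi\rangle=O(y)$ as $y\to0$. Let $\mathcal K$ be its closure and $\Pi$ the projection onto $\mathcal K$. We do not assume that $\mathcal D$ is dense.

**Theorem 1.** *There is a self-adjoint operator $P\ge0$ on $\mathcal K$, with form domain $\mathcal D$, that has the following properties.*

*(a) For $\xi\in\mathcal D$,*
$$\langle\xi,P\xi\rangle=\lim_{y\to0}\frac{\langle\xi,(1-T(iy))\xi\rangle}{y}=\frac1\pi\int_0^\infty\frac{du}{u^2}\,C_\xi(u).\tag{3.1}$$
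*Thus $P\ne0$ exactly when some vector is maximally chaotic.*

*(b) The set $\mathcal A_0=\{a\in\mathcal A:a\Omega\in\mathcal K\}$ is a von Neumann algebra. It is invariant under time evolution, it contains every maximally chaotic $V$, and $\mathcal A_0\Omega$ is dense in $\mathcal K$. On $\mathcal K$, the group $U(c)=e^{icP}$ satisfies*
$$U(c)\Omega=\Omega,\qquad e^{iKs}U(c)e^{-iKs}=U(e^{\lambda_0s}c),\qquad U(c)\mathcal A_0U(-c)\subset\mathcal A_0\quad(c\ge0).\tag{3.2}$$

*(c) Repeated weak scrambling converges to $U$. For $\xi\in\mathcal K$ and $n\to\infty$,*
$$T(iy/n)^n\xi\to e^{-yP}\xi,\qquad\int_{-\infty}^\infty\frac{du}{1+u^2}\,\big\|T(u/n)^n\xi-U(u)\xi\big\|^2\to0 .\tag{3.3}$$

### A. Derivation

**The generator.** By (T1), $\mathrm{Re}\langle\xi,(1-T(u))\xi\rangle$ is a bounded harmonic function whose boundary value at $\pm u$ is $C_\xi(u)/2$. The Poisson formula gives
$$\langle\xi,P_y\xi\rangle=\frac1\pi\int_0^\infty du\,\frac{C_\xi(u)}{u^2+y^2},\qquad P_y\equiv\frac{1-T(iy)}y .\tag{3.4}$$
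This is the dispersion relation of [13] in our variables. It holds for every $\xi$, so the bounded positive *operators* $P_y$ increase as $y\downarrow0$.

We now use the monotone convergence theorem for quadratic forms [22]. It states that the supremum of such a family is a closed form on the domain where it is finite, which here is $\mathcal D$. This form therefore defines a self-adjoint operator $P\geq0$ on $\mathcal K$. The theorem also states that $(1+P_y)^{-1}\to(1+P)^{-1}\Pi$ strongly. By continuous functional calculus,
$$e^{-yP_{y/n}}\to e^{-yP}\,\Pi\quad\text{strongly as }n\to\infty .\tag{3.5}$$

Letting $y\to0$ in (3.4) proves (a). By (T2), $e^{iKs}P_ye^{-iKs}=e^{\lambda_0s}P_{e^{\lambda_0s}y}$. Hence $\mathcal K$ is invariant under time evolution and $e^{iKs}Pe^{-iKs}=e^{\lambda_0s}P$. By (T3), $C_\Omega=0$, so $P\Omega=0$. This gives the first two relations in (3.2).

**The shift is a channel.** Following the idea of Chernoff's product formula [23], consider
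$$Z_n(u)=\exp\big[n(T(u/n)-1)\big]=e^{-n}\sum_{k\ge0}\frac{n^k}{k!}\,T(u/n)^k .\tag{3.6}$$
This is an analytic contraction in the upper half-plane and a channel for $u>0$. On the imaginary axis it equals $e^{-yP_{y/n}}$, so by (3.5) it converges there to $e^{iuP}\Pi$.

For uniformly bounded analytic functions, convergence on the imaginary axis implies weak convergence of the boundary values (Appendix A.3). The average of $Z_n(u)$ over $[c,c+\delta]$, with $c\ge0$, therefore converges weakly to the average of $e^{iuP}\Pi$. The former is a channel, so the latter is a channel too. Letting $\delta\to0$, we find for every $c\ge0$ a unital, completely positive, state-preserving map $\Phi_c$ with
$$\Phi_c(a)\Omega=U(c)\,\Pi\,a\Omega,\qquad a\in\mathcal A .\tag{3.7}$$

**The channel is multiplicative.** By (3.7), each $\Phi_c$ takes values in $\mathcal A_0$. Since $\Omega$ is separating, $\mathcal A_0$ is the set of fixed points of $\Phi_0$. It is thus closed under adjoints, and it is weakly closed by its definition. Also $\mathcal A_0\Omega=\Pi\mathcal A\Omega$ is dense in $\mathcal K$.

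For $a\in\mathcal A_0$, unitarity of $U(c)$ gives
$$\big\langle\Phi_c(a^\dagger a)-\Phi_c(a)^\dagger\Phi_c(a)\big\rangle=\|a\Omega\|^2-\|U(c)a\Omega\|^2=0 .\tag{3.8}$$
The operator in brackets is positive by the Kadison–Schwarz inequality, and the state is faithful, so the operator vanishes. Choi's theorem [24] says that equality in the Kadison–Schwarz inequality for $a$ implies
$$\Phi_c(xa)=\Phi_c(x)\Phi_c(a)\quad\text{for all }x\in\mathcal A .\tag{3.9}$$

At $c=0$ this shows that $\mathcal A_0$ is an algebra. For $x,a\in\mathcal A_0$, applying (3.9) to $\Omega$ gives
$$U(c)\,x\,a\Omega=\Phi_c(x)\,U(c)\,a\Omega .$$
Hence $U(c)xU(-c)=\Phi_c(x)\in\mathcal A_0$ on $\mathcal K$, which is the last relation in (3.2).

The projection $\Pi$ commutes with $K$, so $\mathcal A_0$ is invariant under time evolution. If $\Delta^{1/4}V\Omega\in\mathcal K$, then $\Delta^{1/4}(1-\Pi)V\Omega=0$, and so $V\in\mathcal A_0$. This completes (b).

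**Powers of $T$.** Put $X=yP_{y/n}$, whose spectrum lies in $[0,2n]$. Then $T(iy/n)^n=(1-X/n)^n$. On $[0,n]$ we have $|(1-x/n)^n-e^{-x}|\le1/n$. For $\xi\in\mathcal D$, the spectral weight of $\xi$ in $X>n$ is at most $y\langle\xi,P\xi\rangle/n$.

Together with (3.5), these two bounds prove the first limit in (3.3) on $\mathcal D$, and hence on $\mathcal K$. Appendix A.3 then gives weak convergence of the boundary values in $L^2(du/(1+u^2))$. Since $\|T(u/n)^n\xi\|\le\|\xi\|=\|U(u)\xi\|$, the convergence is strong. $\square$

### B. Relation to the EFT

For real $\sigma$ define
$$\mathcal A(\sigma)=U(e^{\lambda_0\sigma})\,\mathcal A_0\,U(-e^{\lambda_0\sigma}).\tag{3.10}$$
By (3.2), these algebras decrease with $\sigma$, and time evolution acts on them as $\sigma\to\sigma+s$. So $\mathcal A(0)\subset\mathcal A_0$ is a half-sided modular inclusion. It is proper whenever $P\ne0$. Otherwise $U(1)$ would implement a state-preserving automorphism and would commute with $K$, and (3.2) would force $P=0$.

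The shift acts on the family (3.10) as
$$e^{\lambda_0\sigma}\to e^{\lambda_0\sigma}+c,\qquad c\ge0 .\tag{3.11}$$
This is the nonlinear symmetry (1.2), including the restriction to positive $c$. It preserves all correlators of operators in $\mathcal A_0$.

When the infinitesimal variation $\delta V=i[P,V]$ exists, (3.2) gives $\delta[V(t)]=e^{-\lambda_0t}(\delta V)(t)$. Invariance of the two-point function then reads
$$e^{-\lambda_0t_1}\langle(\delta V)(t_1)\,V(t_2)\rangle+e^{-\lambda_0t_2}\langle V(t_1)\,(\delta V)(t_2)\rangle=0 .\tag{3.12}$$
This is the condition imposed on the vertex in [2,4], except that our $\delta V$ need not be a differential operator acting on $V$.

The other sign in (1.2) follows by exchanging the two algebras. Fix a unit vector $\xi=J\xi$ in $\mathcal H_A$, and let $\tilde T(u)$ be the resulting map on $\mathcal H_B$. Weak scrambling now occurs as $u\to\infty$, so we consider $\tilde T(-1/u)$. It obeys (T1), obeys (T2) with $\lambda_0\to-\lambda_0$, and is a channel for $u<0$.

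The proof above used only these properties. It therefore gives an operator $Q\ge0$ and an algebra $\mathcal B_0\subset\mathcal B$ with
$$e^{iKs}Qe^{-iKs}=e^{-\lambda_0s}Q,\qquad e^{-icQ}\mathcal B_0e^{icQ}\subset\mathcal B_0\quad(c\ge0).\tag{3.13}$$
The commutator square is the same in both descriptions, so $\langle\eta,Q\eta\rangle=\langle\xi,P\xi\rangle$.

### C. The converse

The argument of [4] that a shift symmetry requires maximal chaos also has a model-independent form. Suppose that $n$ scrambling events, each weakened by a time shift $\lambda^{-1}\log n$, add up to a unitary shift that grows like $e^{\lambda s}$.

**Theorem 2.** *Let $\lambda>0$ and $\gamma=\lambda/\lambda_0$. Let $P'\ne0$ be a self-adjoint operator, not assumed positive, on a closed subspace of $\mathcal H_A$. Suppose that for all $\xi$ in this subspace*
$$\langle\xi,T(n^{-1/\gamma}u)^n\xi\rangle\to\langle\xi,e^{iu^\gamma P'}\xi\rangle\tag{3.14}$$
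*after integration against any integrable function of $u>0$. Then $\lambda=\lambda_0$, and the subspace contains a maximally chaotic vector.*

The proof is in Appendix B. The rigidity of the exponent parallels the theorems of Borchers and Wiesbrock [8].

Theorems 1 and 2 together show that three conditions are equivalent:

1. Some vector is maximally chaotic.
2. For some vector, $\int ds\,e^{-\lambda_0s}C_\xi(e^{\lambda_0s})$ is finite and nonzero.
3. On some subspace, repeated scrambling converges to a nontrivial unitary shift, in the sense of (3.14).

## IV. The commutator square in maximally chaotic systems

In this section we first recover the suppression found in [4] without the EFT. We then use $P$ to bound the term that survives.

### A. Leading order

For $\xi\in\mathcal D$, convergence of (3.1) implies
$$\frac1\epsilon\int_0^\epsilon du\,C_\xi(u)\le\epsilon\int_0^\epsilon\frac{du}{u^2}\,C_\xi(u)=o(\epsilon).\tag{4.1}$$
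Since $u=e^{\lambda_0t}/\mathcal N$, the time-averaged commutator square has no term of order $e^{\lambda_0t}/\mathcal N$.

Continuing (3.4) off the imaginary axis gives
$$\langle\xi,(1-T(u))\xi\rangle=-\frac{iu}\pi\int_0^\infty dv\,\frac{C_\xi(v)}{v^2-u^2}.\tag{4.2}$$
On any ray in the open upper half-plane, $|v^2-u^2|\ge\mathrm{const}\cdot v^2$. Dominated convergence and polarization then give, as $u\to0$ along the ray,
$$\langle\xi_1,T(u)\xi_2\rangle=\langle\xi_1,\xi_2\rangle+iu\,\langle P^{1/2}\xi_1,P^{1/2}\xi_2\rangle+o(|u|),\qquad\xi_1,\xi_2\in\mathcal D .\tag{4.3}$$
The vertex function of the OTOC is therefore a matrix element of the shift generator.

### B. Beyond leading order

The leading vertex constrains the OTOC at all times, and it prevents the commutator square from vanishing at the next order.

**Theorem 3.** *For $\xi\in\mathcal D$ and all $y>0$,*
$$F_\xi(y)\ge\Big\langle\xi,\frac{1-yP/2}{1+yP/2}\,\xi\Big\rangle,\qquad\limsup_{u\to0}\frac{C_\xi(u)}{u^2}\ge\|P\xi\|^2,\tag{4.4}$$
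*where $\|P\xi\|=\infty$ if $\xi$ is outside the domain of $P$. Both bounds are sharp.*

The first inequality is a form of Julia's lemma for operators [25], and we give the short argument. Write $\tau_y=T(iy)$. Multiplication by $T$ is a contraction on the vector-valued Hardy space, so the Pick kernel $(1-\tau_y\tau_x)/(x+y)$ is positive. By the Cauchy–Schwarz inequality,
$$\frac{|\langle\zeta,(1-\tau_y\tau_x)\xi\rangle|^2}{(x+y)^2}\le\frac{\langle\zeta,(1-\tau_y^2)\zeta\rangle}{2y}\;\frac{\langle\xi,(1-\tau_x^2)\xi\rangle}{2x}.\tag{4.5}$$
The last factor is at most $\langle\xi,P\xi\rangle$. Also $\tau_x\xi\to\xi$ as $x\to0$, because $\|(1-\tau_x)\xi\|^2\le2x\langle\xi,P\xi\rangle$.

Take $x\to0$, choose $\zeta=(1+\epsilon+\tau_y)^{-1}\xi$ with $\epsilon>0$, and put $r=\langle\zeta,(1-\tau_y)\xi\rangle\geq0$. Since $\langle\zeta,(1-\tau_y^2)\zeta\rangle\le r$, we get $r\le\frac y2\langle\xi,P\xi\rangle$. As an inequality of forms on $\mathcal D$, this says
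$$\frac{2+\epsilon}{1+\epsilon+\tau_y}\le1+\frac y2P .\tag{4.6}$$
Inversion reverses the order of positive closed forms. Letting $\epsilon\to0$ gives $(1+\tau_y)/2\ge(1+yP/2)^{-1}\Pi$, which is the first bound.

For the second bound, combine the first with (3.1) and (3.4):
$$\frac y2\Big\langle\xi,\frac{P^2}{1+yP/2}\,\xi\Big\rangle\le\langle\xi,(P-P_y)\xi\rangle=\frac1\pi\int_0^\infty du\,\frac{C_\xi(u)}{u^2}\,\frac{y^2}{u^2+y^2}.\tag{4.7}$$
If $C_\xi(u)\le\kappa u^2$ near $u=0$, the right side is at most $\kappa y/2+O(y^2)$. Dividing by $y/2$ and letting $y\to0$ gives $\kappa\ge\|P\xi\|^2$. Sharpness is shown in Sec. VI. $\square$

In particular, if the commutator square begins as $\kappa\,e^{2\lambda_0t}/\mathcal N^2$, then $\kappa$ is at least $f^2$ plus the variance of $P$. Both quantities are determined by the OTOCs at order $1/\mathcal N$.

### C. Examples

In the Schwarzian theory [26], $S$ is the eikonal phase $e^{ipq}$. The null momenta $p$ and $q$ follow Gamma distributions of shapes $2\Delta_V$ and $2\Delta_W$, where $\Delta_V,\Delta_W$ are the operator dimensions. Then $P=\langle q\rangle p$, and (3.1) reduces to the identity
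$$\frac1\pi\int_0^\infty\frac{du}{u^2}\,(2-2\cos upq)=pq .$$
The commutator square begins as $u^2\langle p^2\rangle\langle q^2\rangle$. This exceeds the bound (4.4) by the factor $1+1/(2\Delta_W)$, which tends to one for heavy $W$.

In the large-$q$ SYK model at finite coupling, the result quoted in [4] gives $C_\xi\propto u^\nu$ at small $u$, with $\nu=\lambda/\lambda_0<1$. The integral in (3.1) then diverges, as it must.

## V. A simple argument for the shock wave formula

When the late operators come in many equivalent flavors, the powers $T^n$ in Theorem 1 are themselves OTOCs. In this section we assume in addition that:

- $\mathcal B$ is generated by commuting algebras $\mathcal B_1,\mathcal B_2,\dots$, each invariant under time evolution, on which the state is a product.
- All limiting correlators are invariant under finite permutations of these flavors, with the early operators held fixed.

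These conditions express large-$\mathcal N$ factorization and flavor symmetry. The model to keep in mind is disorder-averaged SYK, with the operators built from disjoint sets of fermions.

The permutations act as automorphisms of $\mathcal M$ that commute with time evolution. Let $\tilde{\mathcal A}\supset\mathcal A$ be their fixed algebra. We first check that it factorizes from $\mathcal B$.

Suppose $b$ involves finitely many flavors, and let $\bar b$ be the average of $m$ copies of $b$ on disjoint sets of flavors. For $a\in\tilde{\mathcal A}$ we have $\langle ab\rangle=\langle a\bar b\rangle$, while $\|(\bar b-\langle b\rangle)\Omega\|^2=O(1/m)$. Hence $\langle ab\rangle=\langle a\rangle\langle b\rangle$, and this extends to all of $\mathcal B$ by density.

We may therefore replace $\mathcal A$ by $\tilde{\mathcal A}$, which leaves $F_\xi$ and $C_\xi$ unchanged for $\xi\in\mathcal H_A$. In this section $E$, $T$ and $P$ refer to $\tilde{\mathcal A}$.

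**Theorem 4.** *(a) Let $V$ be maximally chaotic with respect to $W_1\in\mathcal B_1$, and let $F^{(n)}$ be the normalized OTOC of $V$ with the product $W_1\cdots W_n$ of $n$ copies. Then*
$$\lim_{n\to\infty}F^{(n)}(y/n)=\langle\xi,e^{-yP}\xi\rangle\qquad\text{for all }y>0 .\tag{5.1}$$
*(b) The shifts built from any two Hermitian operators in $\mathcal B_1$ commute on the intersection of their spaces $\mathcal K$.*

The argument is of de Finetti type (compare [27]). Take $b_j\in\mathcal B_j$ with $\|b_j\Omega\|=1$, take $a,a'\in\tilde{\mathcal A}$, and put $B=b_2\cdots b_n$. Let $x_j$ be $b_1^\dagger ab_1$ with flavor $1$ relabeled as $j$. By permutation symmetry,
$$\langle a'B^\dagger x_1B\rangle=\langle a'B^\dagger x_jB\rangle\qquad(j>n).\tag{5.2}$$

Average the right side over $n<j\le n+m$ and let $m\to\infty$. Any weak limit point of the averages of $x_j$ is permutation invariant, so it lies in $\tilde{\mathcal A}$. It has the same correlator with every element of $\tilde{\mathcal A}$ as $x_1$ does, so it equals $E(x_1)$. Therefore $E(B^\dagger x_1B)=E(B^\dagger E(x_1)B)$.

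Appendix A.1 shows that $T_{b\Omega}$ represents the map $a\mapsto E(b^\dagger ab)$. Induction and continuity thus give
$$T_{\eta_1\otimes\cdots\otimes\eta_n}=T_{\eta_n}\cdots T_{\eta_1}.\tag{5.3}$$

With all $\eta_j$ equal, (5.3) continues analytically to $F^{(n)}(y)=\langle\xi,T(iy)^n\xi\rangle$. Part (a) then follows from (3.3).

For (b), note that $T_\eta$ does not depend on which flavor carries $\eta$, and that $b_1b_2=b_2b_1$. So (5.3) gives $T_\eta T_{\eta'}=T_{\eta'}T_\eta$ for all single-flavor vectors $\eta,\eta'$. By analyticity the two families $P_y$ commute, and so do their limiting resolvents. $\square$

Equation (5.1) is the two-point function of $V$ across a classical shock wave [3], obtained here to all orders in $y$ without a bulk. In the Schwarzian example it gives the familiar form $(1+fy/2\Delta_V)^{-2\Delta_V}$.

The two operators in part (b) may sit at different spatial points. That statement is a model-independent counterpart of the commutativity of gravitational shocks and null energy operators [28].

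## VI. Maximal chaos does not require the twisted product

The twisted product of [12] takes two half-sided translations of opposite orientation and sets $S=e^{iP\otimes Q}$. Equations (3.2) and (3.13) show that maximal chaos always supplies such a pair.

If there is a single scrambling mode, the agreement goes further. The coefficient in (2.6) then factorizes [21]:
$$f(\xi,\eta)=\frac{f(\xi,\eta_0)\,f(\xi_0,\eta)}{f_0},\qquad f_0=f(\xi_0,\eta_0).$$
Building $P$ from $\eta_0$ and $Q$ from $\xi_0$ gives $f(\xi,\eta)=\langle\xi,P\xi\rangle\langle\eta,Q\eta\rangle/f_0$. The leading OTOC is therefore that of the twisted product with phase $P\otimes Q/f_0$.

Higher orders need not agree. We see this using wedge algebras that Tanimoto [29] constructed for a different purpose. Take two chiral free bosons, with particle momenta $p_i>0$ and $q_j>0$, and let
$$S=\prod_{i,j}\varphi(p_iq_j),\qquad\varphi(x)=\frac{1+ix/2}{1-ix/2}.\tag{6.1}$$
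Appendix C checks that this is the operator (2.2) for a KMS system with factorization.

Let $P_A$ and $P_B$ be the total momenta. For unit vectors of finite mean momentum,
$$F_\xi(y)=1-y\,\langle P_A\rangle\langle P_B\rangle+o(y).$$
This follows by dominated convergence from $|1-\prod\varphi(iyp_iq_j)|\le y\sum p_iq_j$. The system is thus maximally chaotic, with exactly the leading OTOCs of a twisted product.

However, one-particle states with momentum distributions $\mu_\xi$ and $\mu_\eta$ give
$$F_\xi(y)=\int d\mu_\xi(p)\,d\mu_\eta(q)\,\frac{1-ypq/2}{1+ypq/2}.\tag{6.2}$$
This becomes negative at large $y$. In any twisted product $F_\xi(y)=\langle e^{-yP\otimes Q}\rangle$ is positive, so the example is not a twisted product.

In this example $P=\langle q\rangle p$ on one-particle states, and $C_\xi(u)/u^2\to\langle p^2\rangle\langle q^2\rangle$ when these moments are finite. Both inequalities in (4.4) approach equality as $\mu_\eta$ becomes narrow. This proves the sharpness claimed in Theorem 3.

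## VII. Discussion

We have shown that the shift symmetry follows from maximal chaos under the assumptions of the chaos bound. The maximal exponent enters at one point: $(1-T(iy))/y$ is monotone, so its limit is automatically self-adjoint. For a smaller exponent the corresponding ratio $(1-T(iy))/y^{\lambda/\lambda_0}$ need not be monotone, and our construction does not apply.

Two questions remain open. First, the EFT of [2,4] also identifies the chaos mode with the mode of energy conservation, which leads to pole-skipping. We have not derived this identification. It would require control of the energy density beyond the limit used here.

Second, the example (6.1) satisfies our axioms, but we do not know a few-body Hamiltonian that realizes it. Few-body structure may still force the eikonal form. Sec. VI shows that a proof would need an input beyond the KMS condition, factorization and saturation of the bound.

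## Appendix A: Properties of the scrambling map

### 1. Channels

Channels are contractions by the Kadison–Schwarz inequality, and closure under products and convex combinations is immediate.

Suppose a net of channels $Z_i$ converges weakly to $Z$. Bounded balls of $\mathcal A$ are weakly compact, so along a subnet $\Phi_i(a)$ converges weakly for every $a$. The limit map is unital, completely positive and state-preserving, and it represents $Z$.

For a unit vector $\eta=b\Omega$, (2.2) gives
$$T_\eta\,a\Omega=E(b^\dagger ab)\,\Omega .\tag{A.1}$$
The map $a\mapsto E(b^\dagger ab)$ is completely positive. It is unital and state-preserving by (2.1). General $\eta$ follow from
$$\|T_\eta-T_{\eta'}\|\le\|\eta-\eta'\|\,(\|\eta\|+\|\eta'\|).\tag{A.2}$$
This proves (T3). Since $S$ commutes with $e^{iKs}\otimes e^{iKs}$, (T2) holds for $u>0$.

### 2. Analyticity

This is the argument of [1] in operator form. Let $b\in\mathcal B$ be entire under time evolution, put $\eta=b\Omega$, and consider
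$$h(z)=\big\langle a_1^\dagger\,b^\dagger(z)\,a_2\,b(z)\big\rangle,\tag{A.3}$$
where $b^\dagger(z)$ denotes the evolution of $b^\dagger$. The function $h$ is entire and bounded on the strip $0\le\mathrm{Im}\,z\le\beta/2$. For real $s$ it equals $\langle a_1\Omega,T_{e^{iKs}\eta}\,a_2\Omega\rangle$.

On the upper edge put $d=b^\dagger(s+i\beta/2)$. Then $d^\dagger=b(s-i\beta/2)$, and $d\Omega=e^{iKs}\Delta^{1/2}b^\dagger\Omega=e^{iKs}J\eta$. The KMS condition $\langle x\,x'(i\beta)\rangle=\langle x'x\rangle$ gives
$$h(s+i\beta/2)=\langle d^\dagger a_1^\dagger\,d\,a_2\rangle=\big\langle a_1\Omega,\;T_{e^{iKs}J\eta}^{\,\dagger}\,a_2\Omega\big\rangle .\tag{A.4}$$

By the three-lines theorem, $|h(z)|\le\|a_1\Omega\|\,\|a_2\Omega\|\,\|\eta\|^2$ throughout the strip. The same theorem and (A.2) show that these functions converge uniformly when $b\Omega$ tends to an arbitrary vector $\eta$.

Now take a unit vector $\eta=J\eta$ and set $u=e^{\lambda_0z}$. We obtain an analytic contraction $T(u)$ on the upper half-plane, with $T(-u)=T(u)^\dagger$ for $u>0$. A bounded analytic function is determined by its boundary values, so $T(-\bar u)=T(u)^\dagger$ and (T2) hold everywhere. The boundary values are strongly continuous away from $0$ by (T2), and $T$ is their Poisson integral. This completes (T1).

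To obtain (2.5), first take $V$ and $W$ smeared with Gaussians. Put $a_1=a_2=a=V(i\beta/4)$ and $b=W(i\beta/4)$. At $z=s+i\beta/4$, (A.3) is
$$\big\langle V(-i\beta/4)\,W(s)\,V(i\beta/4)\,W(s+i\beta/2)\big\rangle,$$
which is the limit of the first trace. The limit of the second trace is $\|[a,b(s)]\Omega\|^2$, which after normalization is $C_\xi$. General $V$ and $W$ follow by approximation in operator norm, uniformly in $\mathcal N$.

### 3. Boundary values

Let $g_n$ and $g$ be uniformly bounded analytic functions on the upper half-plane, with values in a Hilbert space. Suppose $g_n(iy)\to g(iy)$ for all $y>0$. Then the boundary values converge weakly in $L^2(\mathbb R,du/(1+u^2))$.

Indeed, the Poisson integral at any interior point is weakly continuous on this space. So the Poisson integral of any weak limit point is the pointwise limit of a subsequence of the $g_n$, and is therefore analytic. It agrees with $g$ on the imaginary axis, and hence everywhere. The boundary value of $g$ is thus the only weak limit point.

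## Appendix B: Proof of Theorem 2

Choose a unit vector $\xi$ whose spectral measure $\mu$ for $P'$ is supported in a compact interval not containing $0$. Then $m=\int p\,d\mu\ne0$, and $G(w)=\int e^{iwp}\,d\mu(p)$ is entire.

The functions $g_n(u)=\langle\xi,T(n^{-1/\gamma}u)^n\xi\rangle$ are bounded by $1$ and obey $g_n(-\bar u)=\overline{g_n(u)}$. By (3.14) and the Poisson formula, they converge locally uniformly to an analytic function $g$ with the same two properties. The boundary value of $g$ for $u>0$ is $G(u^\gamma)$, so $g(u)=G(u^\gamma)$ throughout the half-plane. Thus, as $r\to0$,
$$g(re^{i\theta})=1+im\,r^\gamma e^{i\gamma\theta}+O(r^{2\gamma}),\qquad0\le\theta\le\pi .\tag{B.1}$$

The relation $g(-r)=\overline{g(r)}$ gives $e^{i\pi\gamma}=-1$, so $\gamma$ is an odd integer. The bound $|g|\le1$ gives $m\sin\gamma\theta\ge0$ on $[0,\pi]$. Hence $\gamma=1$ and $m>0$.

It remains to show that $\xi$ is maximally chaotic. Put $\tau=T(iy/n)$. Both $\langle\xi,\tau^n\xi\rangle=g_n(iy)$ and $\langle\xi,\tau^{n+1}\xi\rangle=g_{n+1}\big(iy(n+1)/n\big)$ tend to $G(iy)$. So $\langle\xi,\tau^n(1-\tau)\xi\rangle\to0$.

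For even $n$, this quantity bounds the contribution of the negative spectrum of $\tau$ to $\langle\xi,\tau^n\xi\rangle$. On the negative spectrum $e^{-n(1-\tau)}\le e^{-n}$, and on the rest it differs from $\tau^n$ by at most $1/n$. By (3.5) we conclude that
$$\langle\xi,e^{-yP}\Pi\,\xi\rangle=G(iy).$$
Letting $y\to0$ gives $\xi\in\mathcal K$. The derivative at $y=0$ gives $\langle\xi,P\xi\rangle=m$, which is finite and positive. $\square$

## Appendix C: The algebra of the example

The construction is that of [29]. We check the properties needed in Sec. VI.

Let $\mathcal A^0$ and $\mathcal B^0$ be half-line algebras of two $U(1)$ currents in their vacuum states. Orient them so that, for $c\ge0$, conjugation by $e^{icP_A}$ maps $\mathcal A^0$ into itself and conjugation by $e^{-icP_B}$ maps $\mathcal B^0$ into itself. Let $J_0$ and $\Delta_0=e^{-\beta K}$ be the modular operators of $\mathcal A^0\otimes\mathcal B^0$.

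Time evolution rescales $p$ and $q$ inversely, so the unitary (6.1) commutes with $K$. It also obeys $J_0SJ_0=S^\dagger$, and it acts trivially when either factor is in the vacuum.

We use the theorem of Longo and Witten [30]. Suppose $\phi$ is bounded and analytic in the upper half-plane, with $|\phi(x)|=1$ and $\phi(-x)=\overline{\phi(x)}$ for real $x$. Then conjugation by the second quantization of $\phi(p)$ maps $\mathcal A^0$ into itself. By reflection, the same holds for $\overline{\phi(q)}$ and $\mathcal B^0$.

Apply this to $\phi(p)=\prod_j\varphi(pq_j)$ at fixed $q_j$, and likewise with the two factors exchanged. We find that $S(\mathcal A^0\otimes1)S^\dagger$ commutes with $\mathcal A^{0\prime}\otimes1$, and that $S^\dagger(1\otimes\mathcal B^0)S$ commutes with $1\otimes\mathcal B^{0\prime}$. Define
$$\mathcal A=\mathcal A^0\otimes1,\qquad\mathcal B=S^\dagger(1\otimes\mathcal B^0)S,\qquad\mathcal M=\mathcal A\vee\mathcal B .\tag{C.1}$$
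Then $\mathcal M'$ contains $1\otimes\mathcal B^{0\prime}$ and $S^\dagger(\mathcal A^{0\prime}\otimes1)S$.

For $a\in\mathcal A$ and $b\in\mathcal B$ that create vectors $\xi$ and $\eta$, we have
$$ab\,\Omega=\xi\otimes\eta,\qquad ba\,\Omega=S^\dagger(\xi\otimes\eta).\tag{C.2}$$
Similar relations hold in the commutant. So $\Omega$ is cyclic and separating, factorization holds, and the operator (2.2) is $S$.

Finally, (C.2) shows that the Tomita operator of $\mathcal M$ extends $S^\dagger J_0\Delta_0^{1/2}$. In the same way, that of $\mathcal M'$ extends $S^\dagger J_0\Delta_0^{-1/2}$. These two operators are adjoints of each other, as are the two Tomita operators, so both extensions are equalities. Hence $\Delta=\Delta_0=e^{-\beta K}$, which is the KMS condition.
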